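# The exact upper bound for higher-order circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson showed that every higher-order circuit theory, quotiented by its action on processes, embeds in strong profunctors. We determine exactly which maps on holes this embedding reaches: a set of maps is realised in some theory if and only if its one-hole restrictions commute pairwise. The quotient can be dropped after a full extension of the base category, which gives a coherence theorem for diagrams with holes. Theories in which tensor and cotensor coincide correspond to traces, proving a conjecture of Wilson. Over finite sets there is a greatest theory, strictly below the profunctorial bound. Over finite-dimensional unitaries there are infinitely many maximal theories, and so no greatest one.

---

A hole is a place in a circuit where a process, or part of a larger process, can be inserted. Operations on holes appear in quantum theory as supermaps [CDP08] and in category theory as optics [Ril18]. Wilson [W26] axiomatised them as *higher-order circuit theories*: enrichments of a symmetric monoidal category $\mathcal C$ in a polycategory $\mathcal P$ with cotensors. His main theorem is an upper bound. Writing $\mathcal P^\#$ for the quotient of $\mathcal P$ by its action on processes, there is a faithful multifunctor
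$$\mathcal F:\mathcal P^\#\to\mathbf{StrProf}[\mathcal C].$$
It sends maps between holes to the *locally-applicable transformations* of [WCK26, HW24].

On finite-dimensional quantum channels the bound is attained, because those transformations are the quantum supermaps [WCK26]. In general there is a gap. Wilson and Chiribella [WC22] observed that two locally-applicable transformations can fail to commute on the two halves of a process. They obtained a polycategory by keeping the *slots*, which commute with everything, and their multi-input versions, the *polyslots*. Thus all polyslots are realised in a theory, and everything realised is locally applicable. Later work studies these transformations on generalised physical theories [WHH26] and shows that optics form the initial theory of single-input holes [WC26]. To our knowledge, the gap has remained open.

We close it, with the following results.

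- **The exact bound.** A set of transformations is realised in some theory exactly when its one-hole restrictions commute pairwise. This classifies the operational theories and identifies the least and the maximal ones (Theorem 3.1, Corollary 3.2).
- **No quotient is needed.** After a full extension of $\mathcal C$, the maps between holes embed faithfully as a polycategory. It follows that diagrams with holes are sound and complete for the axioms, which answers two questions of [W26] in the symmetric setting (Theorem 3.3, Corollary 3.4).
- **Time loops are traces.** We prove the conjecture of [W26] that tensor and cotensor can coincide precisely when $\mathcal C$ is traced, and strengthen it to a bijection (Theorem 4.1).
- **The gap is real on both sides.** Over finite sets the greatest theory lies strictly between the polyslots and Wilson's bound. Over finite-dimensional unitaries no greatest theory exists (Theorems 5.1 and 5.2).

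The role of commutation in building a polycategory is due to [WC22], and the double-commutant argument we use is the standard one from operator algebras. The key distinction here is between maps that commute with everything and maps that merely commute with one another. As in [W26], monoidal structure is strict. Our results concern morphisms between holes, although a theory may have further objects.

## 1 Axioms for higher-order circuits

Let $\mathcal C$ be a small strict symmetric monoidal category with symmetry $\beta$. A *hole* is a pair of objects $A=[a,a']$. We put $AB=[ab,a'b']$, $\mathbb I=[I,I]$ and $\mathcal C(A)=\mathcal C(a,a')$, and call the elements of $\mathcal C(A)$ *processes*.

A symmetric polycategory has morphisms $\Gamma\to\Delta$ between lists of objects, composed along one object at a time. We write $T\circ_A S$ for such a *cut*, and $T(S_1,\dots,S_n)$ for cuts into several inputs, with a dash for an input left open. Besides the unit and equivariance laws, there are three associativity laws: for successive cuts, for cuts into two inputs of one morphism, and for cuts into two outputs of one morphism. We call the last the *exchange law*.

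**Definition 1.1.** A *higher-order circuit theory* over $\mathcal C$ is a symmetric polycategory $\mathcal P$ whose objects include the holes, with $\mathcal P(\,;A)=\mathcal C(A)$, together with morphisms
$$\mathsf{seq}:[a,b],[b,c]\to[a,c],\qquad \mathsf{par}:A,B\to AB,$$
$$\delta_{A_1,\dots,A_n}:A_1\cdots A_n\to A_1,\dots,A_n\qquad(n\ge0),$$
satisfying the following laws.

- **(E) Enrichment.** On processes, $\mathsf{seq}$ and $\mathsf{par}$ are the composition and tensor of $\mathcal C$. Associativity, unitality, interchange and naturality of $\beta$ hold as equations between morphisms of $\mathcal P$.
- **(C) Cotensors.** Cutting with $\delta$ is a bijection $\mathcal P(\Gamma;A_1\cdots A_n,\Delta)\to\mathcal P(\Gamma;A_1,\dots,A_n,\Delta)$, whose inverse we call *merging*. Also $\delta_A=1_A$, and cutting a $\delta$ into an output of a $\delta$ gives a $\delta$.
- **(B) Braid law.** The morphism $\delta_{B,A}\circ\mathsf{seq}(\beta,-,\beta)$ is $\delta_{A,B}$ with its outputs exchanged.
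- **(F) Frobenius laws.**
$$\mathsf{par}\circ_A\delta_{X,A}=\delta_{X,AB}\circ\mathsf{par},\qquad \mathsf{par}\circ_B\delta_{B,Y}=\delta_{AB,Y}\circ\mathsf{par},\tag{F1}$$
$$\mathsf{seq}\circ_{[a,b]}\delta_{[a,b],X}=\delta_{[a,c],X}\circ\mathsf{seq}(-,\mathsf{par}(-,1_{x'})),\tag{F2}$$
$$\mathsf{seq}\circ_{[b,c]}\delta_{[b,c],X}=\delta_{[a,c],X}\circ\mathsf{seq}(\mathsf{par}(-,1_x),-).\tag{F3}$$

The laws are given pictorially in [W26]. We read the Frobenius laws as covering both compositions, and the cotensors as including the empty list. The copy law, which splits $1_{ab}$ into $1_a$ and $1_b$, is contained in (E).

The criterion of Theorem 3.1(a) does not depend on this reading. The theories we construct satisfy all of these laws. The necessity argument uses (F) only to see that combs act on processes in the usual way, which is already needed to regard the image of $\mathcal F$ as locally-applicable transformations.

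## 2 A notation for legs

### 2.1 Legs and local transformations

A *process with legs* $A_1,\dots,A_k$ is an element of $\mathcal C(A_1\cdots A_k)$. Adjacent legs can be grouped, and legs can be reordered by conjugating with symmetries. By coherence for symmetric monoidal categories, we may name the legs and suppress their order.

A *comb* $X\to Y$ is a pair $f:y\to xm$, $g:x'm\to y'$. It acts on the leg $X$ of $\phi\in\mathcal C(AX)$ by
$$\phi\mapsto(1_{a'}\otimes g)\circ(\phi\otimes1_m)\circ(1_a\otimes f).$$

**Definition 2.1.** A *locally-applicable transformation*, or simply *transformation*, $S:A_1,\dots,A_n\to B$ is a family of functions
$$\textstyle\prod_i\mathcal C(A_iX_i)\to\mathcal C(BX_1\cdots X_n),$$
indexed by holes $X_i$ (the *environments*), that commutes with combs applied to any $X_i$. For $n=0$ it is a process.

These are the multimorphisms between the strong profunctors $\mathcal C(a-,a'-)$ [HW24]. Reordering legs within an environment is a comb, so $S$ can be applied at any named leg, with all other legs as environment. Combs are transformations. So are sequential and parallel composition along chosen legs, which we again denote by $\mathsf{seq}$ and $\mathsf{par}$.

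The same notation works inside any theory. By (E), circuits can be formed from morphisms $\Gamma\to A_1\cdots A_k$, which we regard as processes with legs and with extra inputs $\Gamma$. The next lemma is proved in the appendix.

**Lemma 2.2.** *In any theory, cutting with $\delta$ identifies morphisms $\Gamma\to A_1\cdots A_k$ with morphisms $\Gamma\to A_1,\dots,A_k$. Under this identification:*

1. *grouping and reordering legs correspond to merging and permuting outputs;*
2. *cutting $\mathsf{seq}$ or $\mathsf{par}$ into outputs of two such morphisms is sequential or parallel composition along the corresponding legs.*

In particular, applying a comb to a leg is cutting $\mathsf{seq}(f,\mathsf{par}(-,1_m),g)$ into that output.

### 2.2 Cuts and commutation

Given a factorisation $B=B_1\cdots B_m$, we also write a transformation $S:\Gamma\to B$ as $S:\Gamma\to B_1,\dots,B_m$. If $T$ has an input $B_j$, the *cut* $T\circ_{B_j}S$ first applies $S$, and then passes the leg $B_j$ of the result to $T$. This is a transformation, since a comb on an environment of $S$ is also a comb on an environment of $T$.

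A *face* of $S$ is a one-hole transformation obtained by cutting processes $\phi_j\in\mathcal C(A_jX_j)$ into all inputs but one. The $X_j$ become part of its output. A one-hole transformation is its own only face.

**Definition 2.3.** One-hole transformations $S:A\to B$ and $T:C\to D$ *commute* if
$$S_AT_C\,\phi=T_CS_A\,\phi$$
for every process $\phi$ with legs $A,C,X$. A set of transformations is *commuting* if any two faces of its members commute, including each face with itself. A set is *closed* if it contains the identities, all processes, $\mathsf{seq}$ and $\mathsf{par}$, and is closed under cuts and permutations of inputs.

Self-commutation is a real condition, because the two copies act on different legs. A closed set contains all combs and all faces of its members.

For a set $K$ of one-hole transformations, let $K'$ be the set of one-hole transformations commuting with every member of $K$. Let $\widehat K$ be the set of transformations whose faces all lie in $K$. The slots are $K'$ when $K$ contains all one-hole transformations, and the polyslots are then $\widehat{K'}$.

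**Lemma 2.4.** *For every $K$, the set $\widehat{K'}$ is closed, and its one-hole members form $K'$.*

*Proof.* The set $K'$ contains the combs, by Definition 2.1, and is closed under composition. If $S\in K'$, then the transformation applying $S$ to one factor of a larger hole is also in $K'$, since the other factors can be absorbed into $X$. Hence $K'$ is closed under cuts and reordering of outputs.

Processes have no faces, and the faces of identities, $\mathsf{seq}$ and $\mathsf{par}$ are combs. Consider a face of $T\circ_{B_j}S$, up to reordering its outputs. If its open input belongs to $T$, it is a face of $T$, with a value of $S$ among the fixed processes. If its open input belongs to $S$, it is the cut of a face of $S$ with a face of $T$. In both cases it lies in $K'$ when $S,T\in\widehat{K'}$. ∎

## 3 The exact upper bound

### 3.1 Classification

Let $S:A_1,\dots,A_n\to B_1,\dots,B_m$ be a morphism of a theory $\mathcal P$. Define $\mathcal F(S)(\phi_1,\dots,\phi_n)$ by cutting $S$ with the morphisms $\delta_{A_i,X_i}\circ\phi_i$ and merging all outputs. For $m=1$ this is Wilson's functor, and $\mathcal P^\#$ identifies parallel morphisms with the same image.

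We call a theory *operational* if its objects are the holes and $\mathcal F$ is injective on each hom-set. We write $\mathcal F(\mathcal P)$ for the set of all $\mathcal F(S)$, and say that $\mathcal P$ *realises* its members. Isomorphisms of theories are required to fix holes and processes and to preserve $\mathsf{seq}$, $\mathsf{par}$ and $\delta$.

**Theorem 3.1.**

*(a) A set of transformations is realised by some higher-order circuit theory if and only if it is commuting.*

*(b) The assignment $\mathcal P\mapsto\mathcal F(\mathcal P)$ is a bijection from isomorphism classes of operational theories to closed commuting sets. The theory is recovered from its image by*
$$\mathcal P(\Gamma;B_1,\dots,B_m)\cong\{S\in\mathcal F(\mathcal P)\mid S:\Gamma\to B_1\cdots B_m\}.$$

*Proof.* **The image is closed and commuting.** By Lemma 2.2, a process with named legs is a morphism of $\mathcal P$ with no inputs, and $\mathcal F(S)$ acts by cutting $S$ into the named outputs. A comb on an environment is a cut into a different output. The exchange law therefore makes $\mathcal F(S)$ a transformation.

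Associativity gives $\mathcal F(T\circ S)=\mathcal F(T)\circ\mathcal F(S)$. By Lemma 2.2, $\mathcal F$ fixes processes, respects permutations, sends $\delta$ to an identity, and sends $\mathsf{seq}$ and $\mathsf{par}$ to the transformations of the same names. By (C), a realised transformation is realised for every factorisation of its output. So $\mathcal F(\mathcal P)$ is closed.

A face of $\mathcal F(S)$ is consequently $\mathcal F(R)$ for a morphism $R$ with one input. Any two such faces commute, by the exchange law. This proves necessity in (a).

**Every closed commuting set is a theory.** Let $\mathcal M$ be closed and commuting. Let $\mathcal P_{\mathcal M}(\Gamma;B_1,\dots,B_m)$ consist of the members of $\mathcal M$ of type $\Gamma\to B_1\cdots B_m$. Use the cuts of §2.2, and permute outputs by reordering legs.

We check the polycategory laws by evaluating on processes. The unit and equivariance laws are immediate. Both bracketings of three successive cuts apply the same three transformations in the same order. Cutting $S$ and $S'$ into different inputs of $T$ gives $T(S(\cdots),S'(\cdots),\dots)$ in either order.

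For the exchange law, cut $T$ and $T'$ into different outputs of $S$ and fix all arguments. The two sides then apply a face of $T$ and a face of $T'$, in the two possible orders, to different legs of one value of $S$. They agree because $\mathcal M$ is commuting.

Take $\delta$ to be the identity transformation with a factorised output. Cutting with it changes only the factorisation, which gives (C). Law (B) is the definition of the permutation action. For each law in (E) and (F), the two sides evaluate on arbitrary processes to the same string diagram in $\mathcal C$. Thus $\mathcal P_{\mathcal M}$ is a theory, and in it $\mathcal F(S)=S$. It is operational, with image $\mathcal M$.

If $\mathcal P$ is operational, the first step shows that $\mathcal F:\mathcal P\to\mathcal P_{\mathcal F(\mathcal P)}$ preserves all the structure and is bijective on hom-sets. Isomorphic theories have the same image. This proves (b).

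**Every commuting set has a closed commuting extension.** Let $K$ be the set of faces of a commuting set $\mathcal G$, so that $K\subseteq K'$. Taking commutants gives
$$K\subseteq K''\subseteq K'=K'''.$$
Hence $K''$ is commuting. By Lemma 2.4, $\widehat{K''}$ is a closed commuting set, and it contains $\mathcal G$. The second step now gives a theory realising $\mathcal G$. ∎

From now on we identify operational theories with their images and order them by inclusion.

**Corollary 3.2.**

1. *The least theory consists of the transformations given by acyclic circuits in $\mathcal C$ with empty boxes.*
2. *Every operational theory lies in a maximal one. The maximal theories are exactly the sets $\widehat V$, where $V$ is a maximal commuting set of one-hole transformations.*
3. *A greatest theory exists if and only if the self-commuting one-hole transformations commute with each other. It then consists of all transformations with self-commuting faces.*

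*Proof.* (1) Circuits with empty boxes are built from processes using $\mathsf{seq}$ and $\mathsf{par}$, so they belong to every theory. They form a closed set, because substituting a circuit into a box and leading its other legs to the boundary creates no cycle. Their faces are combs, which commute.

(2) By Zorn's lemma, the one-hole part of a theory $\mathcal M$ lies in a maximal commuting set $V$. Since $V''$ is commuting and contains $V$, we have $V=V''$. So $\widehat V$ is a theory containing $\mathcal M$. Any theory containing $\widehat V$ has one-hole part $V$, by maximality, and is therefore contained in $\widehat V$.

(3) Each self-commuting transformation lies in some maximal commuting set. There is thus only one such set exactly when these transformations all commute. Now apply (2). ∎

Every maximal $V=V''$ contains the slots, so the polyslots lie in every maximal theory. Wilson's bound is attained on holes exactly when every one-hole transformation is a slot.

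### 3.2 Removing the quotient

Morphisms that agree on all processes of $\mathcal C$ can be separated by adjoining generic processes. The construction is a version of adjoining indeterminates to a monoidal category (compare [HT12]).

**Theorem 3.3.** *Let $\mathcal P$ be any theory over $\mathcal C$. There are a strict symmetric monoidal category $\mathcal D$, containing $\mathcal C$ as a full monoidal subcategory, and an operational theory $\mathcal Q$ over $\mathcal D$, such that the full subpolycategory of $\mathcal P$ on the holes embeds faithfully in $\mathcal Q$. The embedding fixes holes and processes and preserves $\mathsf{seq}$, $\mathsf{par}$ and $\delta$.*

*Proof.* An object of $\mathcal D$ is a pair $(\Gamma,a)$, with $\Gamma$ a list of holes and $a\in\mathcal C$. A morphism $(\Gamma,a)\to(\Delta,b)$ consists of

- a label-preserving injection of the positions of $\Delta$ into those of $\Gamma$, and
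- a morphism $\Gamma\setminus\Delta\to[a,b]$ of $\mathcal P$, whose inputs are the remaining positions.

To compose, compose the injections and apply $\mathsf{seq}$. To tensor, concatenate and apply $\mathsf{par}$. The symmetry is a block permutation together with $\beta$. By (E), $\mathcal D$ is strict symmetric monoidal, and $\mathcal C$ is the full subcategory on the objects $(\emptyset,a)$.

Consider a process of $\mathcal D$ with a leg $A$ from $\mathcal C$ and environment $[(\Gamma,x),(\Delta,x')]$. It is an injection together with a morphism $\Gamma\setminus\Delta\to AX$. Define $\mathcal F_{\mathcal D}(S)$ on such processes by the formula for $\mathcal F(S)$, carrying the injections and extra inputs along.

A comb of $\mathcal D$ acts on the environment in two ways. It re-indexes inputs, in a manner depending only on the injections. By Lemma 2.2, it also cuts $\mathsf{seq}(f,\mathsf{par}(-,1_m),g)$ into the output $X$, where $f$ and $g$ may now have inputs of their own. The exchange law shows that $\mathcal F_{\mathcal D}(S)$ commutes with this action, so it is a transformation over $\mathcal D$.

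Each face of $\mathcal F_{\mathcal D}(S)$ likewise acts by cutting a morphism of $\mathcal P$ into one output, so any two faces commute. Theorem 3.1 supplies an operational theory $\mathcal Q$ containing every $\mathcal F_{\mathcal D}(S)$. Associativity and Lemma 2.2 show, as before, that $\mathcal F_{\mathcal D}$ preserves cuts, permutations and the stated structure.

Finally, the identity $1_A$ of $\mathcal P$ is a process $e_A:((A),a)\to(\emptyset,a')$ of $\mathcal D$. By (C), the process $\mathcal F_{\mathcal D}(S)(e_{A_1},\dots,e_{A_n})$ is $S$ with its outputs merged. This determines $S$, so the embedding is faithful. ∎

Consider now formal *terms* built from $\mathsf{seq}$, $\mathsf{par}$, $\delta$, identities and the processes $1_a,\beta_{a,b}$, using cuts, permutations and merging. Each term determines an acyclic string diagram with one labelled empty box per input. A cut substitutes one diagram into a box of the other, leading its remaining legs to the boundary.

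**Corollary 3.4 (Coherence).** *Two terms of the same type are equal in every theory if and only if their diagrams are isomorphic.*

*Proof.* We use the theorem of Joyal and Street that morphisms of a free symmetric monoidal category are isomorphism classes of acyclic string diagrams [JS91].

By induction on terms, a term acts in $\mathcal P_{\mathcal M}$ by inserting processes into the boxes of its diagram. Isomorphic diagrams therefore give equal morphisms in every operational theory, and so in every theory by Theorem 3.3.

Conversely, take the least theory over the free symmetric monoidal category with one generator per box. Evaluating a term on these generators returns its diagram. ∎

## 4 Time loops and traces

Call a theory *compact* if $\mathsf{par}$ makes the cotensor $AB$ a tensor as well. This means that cutting with $\mathsf{par}$ gives bijections
$$\mathcal P(AB,\Gamma;\Delta)\cong\mathcal P(A,B,\Gamma;\Delta).$$
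It is the polycategorical form of the canonical isomorphism $[a,a']\otimes[b,b']\cong[ab,a'b']$ in Wilson's conjecture. For related results on feedback in linearly distributive categories, see [BCS00].

A *trace* [JSV96] is a family of transformations $\mathrm{Tr}^u:[u,u]\to\mathbb I$ satisfying

- yanking: $\mathrm{Tr}^u(\beta_{u,u})=1_u$;
- vanishing: $\mathrm{Tr}^I=\mathrm{id}$ and $\mathrm{Tr}^{uv}=\mathrm{Tr}^v\mathrm{Tr}^u$;
- sliding: $\mathrm{Tr}^u(\phi\circ(h\otimes1))=\mathrm{Tr}^v((h\otimes1)\circ\phi)$ for $h:u\to v$.

The usual naturality and superposing axioms are exactly local applicability. In a traced category, isomorphic string diagrams with feedback have equal values [JSV96, Sel11].

**Theorem 4.1.** *Traces on $\mathcal C$ correspond bijectively to isomorphism classes of compact theories whose objects are the holes. Every such theory is operational and maximal. In particular, $\mathcal C$ carries a compact theory if and only if it admits a trace.*

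*Proof.* Put $A^*=[a',a]$, and let $\sigma_A=\beta_{a,a'}$, viewed as a process with legs $A,A^*$.

**Morphisms of a compact theory are determined by their values on the $\sigma_A$.** First let $A$ be $[I,a]$ or $[a,I]$, so that $\sigma_A=1_a$. Cut $\mathsf{seq}:[I,a],[a,I]\to\mathbb I$ into the leg $A^*$ of $\sigma_A$. By (F3) or (F2), respectively, and the unit laws, the result is $\delta_{\mathbb I,A}$. Cutting the empty cotensor into $\mathbb I$ then gives $1_A$. By the exchange law, the same two cuts recover any morphism $R$ with an input $A$ from $R\circ_A\sigma_A$.

A general hole is $[a,I][I,a']$. By compactness, splitting such an input with $\mathsf{par}$ loses no information. Moreover, $\sigma_{[a,a']}$ is the parallel composite of $\sigma_{[a,I]}$ and $\sigma_{[I,a']}$ along their first legs. So $R$ is determined by $\mathcal F(R)(\sigma_{A_1},\dots,\sigma_{A_n})$, and the theory is operational.

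**A compact theory gives a trace.** Let $\mathrm{Tr}^u$ be the unique morphism with
$$\mathrm{Tr}^u\circ\mathsf{par}=\mathsf{seq}:[I,u],[u,I]\to\mathbb I.$$
Evaluating on $\sigma_{[I,u]}$ and $\sigma_{[u,I]}$ gives yanking.

The other axioms equate morphisms of the theory, so it suffices to test them on $\sigma$. Both $\mathrm{Tr}^I$ and the identity send $\sigma_{\mathbb I}$ to $1_I$. Up to reordering, $\sigma_{[uv,uv]}$ is $\sigma_{[u,u]}\otimes\sigma_{[v,v]}$, so by yanking and local applicability both $\mathrm{Tr}^{uv}$ and $\mathrm{Tr}^v\mathrm{Tr}^u$ send it to $1_{uv}$. For sliding, evaluate on $\sigma_{[v,u]}$. Naturality of $\beta$ moves $h$ to the environment, and both sides then equal $h$ by yanking.

**A trace gives a compact theory.** For $\rho\in\mathcal C(BA_1^*\cdots A_n^*)$, let $R_\rho(\phi_1,\dots,\phi_n)$ be the feedback diagram joining each leg $A_i^*$ of $\rho$ to the leg $A_i$ of $\phi_i$, outputs to inputs. Then $R_\rho(\sigma_{A_1},\dots,\sigma_{A_n})=\rho$, and every feedback diagram with empty boxes has the form $R_\rho$.

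These transformations form a closed set $\mathcal M_{\mathrm{Tr}}$. It is commuting, because attaching two diagrams to different legs gives the same diagram in either order. (This is the polycategory underlying the Int construction of [JSV96].)

Cutting with $\mathsf{par}$ merely regards a leg $(AB)^*$ of $\rho$ as two legs $A^*,B^*$, so the theory is compact. By yanking, $\mathrm{Tr}^u\circ\mathsf{par}=\mathsf{seq}$, so its induced trace is the given one.

**Maximality and uniqueness.** Let $S$ belong to a theory containing $\mathcal M_{\mathrm{Tr}}$. Any $\phi\in\mathcal C(AX)$ defines $R_\phi:A^*\to X$, and applying $R_\phi$ to the second leg of $\sigma_A$ returns $\phi$. The faces of $S$ commute with these maps. With $\rho=S(\sigma_{A_1},\dots,\sigma_{A_n})$, we obtain
$$S(\phi_1,\dots,\phi_n)=R_{\phi_1}\cdots R_{\phi_n}(\rho)=R_\rho(\phi_1,\dots,\phi_n).$$
So $\mathcal M_{\mathrm{Tr}}$ is maximal. A compact theory inducing $\mathrm{Tr}$ contains the traces and all circuits. It therefore contains $\mathcal M_{\mathrm{Tr}}$, and so equals it. ∎

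## 5 The bound for classical and unitary circuits

### 5.1 Finite sets

Let $\mathcal C$ be a strict skeleton of the category of nonempty finite sets, with the cartesian product. Write $\phi\in\mathcal C(AX)$ in components $(\phi^1,\phi^2)$, valued in $a'$ and $x'$.

Put $H=b\times\prod_i(a_i')^{a_i}$. Any functions $o:H\to b'$ and $u_i:H\to a_i$ define a transformation $S:A_1,\dots,A_n\to B$ by
$$S(\phi_1,\dots,\phi_n)(t,\xi_1,\dots,\xi_n)=\Big(o(t,f),\ \big(\phi_i^2(u_i(t,f),\xi_i)\big)_i\Big),\tag{1}$$
where $f_i=\phi_i^1(-,\xi_i)$. Local applicability follows by substituting a comb into (1). In words, $S$ inspects the function $f_i$ in each hole and chooses an input $u_i$ for that hole.

Every transformation has this form, as in the usual description of cartesian optics as lenses [Ril18]. Indeed, let $\gamma_A(\alpha,f)=(f(\alpha),\alpha)$, with environment $[(a')^a,a]$. Any $\phi$ is obtained from $\gamma_A$ by the comb with parts $\xi\mapsto(\phi^1(-,\xi),\xi)$ and $\phi^2$. So $S$ is given by (1), with $(o,u)=S(\gamma_{A_1},\dots,\gamma_{A_n})$.

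**Theorem 5.1.** *Over nonempty finite sets there is a greatest theory. It consists of the transformations (1) in which each $u_i$ is independent of $f_i$. It strictly contains the polyslots and is strictly contained in the locally-applicable transformations.*

The necessity argument is a grandfather paradox, like the one constraining classical process functions [BCRWZ19].

*Proof.* Let $S=(o,u)$ have one hole, and suppose that $u(t,f_0)=\alpha_0\ne u(t,f_1)$. Set
$$F_{\alpha'}=\begin{cases}f_0&\alpha'=\alpha_0\\ f_1&\text{otherwise,}\end{cases}\qquad G_\alpha=\begin{cases}f_1&\alpha=\alpha_0\\ f_0&\text{otherwise.}\end{cases}$$
Define a process with legs $A,A,[1,a\times a]$ by
$$\phi(\alpha,\alpha')=\big(F_{\alpha'}(\alpha),\,G_\alpha(\alpha'),\,(\alpha,\alpha')\big).$$
Apply $S$ to both legs $A$, and supply the input $t$ twice. The third leg records a pair $(\alpha,\alpha')$.

If the first leg is treated first, this pair satisfies $\alpha=u(t,F_{\alpha'})$, so $\alpha=\alpha_0$ exactly when $\alpha'=\alpha_0$. In the other order it satisfies $\alpha'=u(t,G_\alpha)$, so $\alpha'=\alpha_0$ exactly when $\alpha\ne\alpha_0$. No pair satisfies both, so $S$ does not commute with itself.

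Conversely, let $S=(o,u)$ and $T=(p,v)$ be one-hole transformations with $u=u(t)$ and $v=v(s)$. Applied in either order to a process with components $(\phi^1,\phi^2,\phi^3)$, they give
$$(t,s,\xi)\mapsto\Big(o\big(t,\phi^1(-,v,\xi)\big),\ p\big(s,\phi^2(u,-,\xi)\big),\ \phi^3(u,v,\xi)\Big).$$
So they commute, and Corollary 3.2(3) applies. A face of (1) at input $i$ chooses the input $u_i(t,f)$, and the other $f_j$ can be made arbitrary. Thus all faces are self-commuting exactly under the stated condition.

For strictness, let $T:[2,2]\to[1,1]$ choose the input $v(f)=f(0)$. No theory realises it. Let $S:[2,2]\to[1,2^2]$ choose the input $0$ and report $o(f)=f$. This is realised. Apply $S$ and $T$ to the two legs of the swap. If $T$ acts first, the report is the identity function. If $S$ acts first, it is the constant function $0$. So $S$ is not a slot. ∎

### 5.2 Finite-dimensional unitaries

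Let $\mathcal C$ be the category of unitary matrices, with the Kronecker product. Its polyslots are the usual unitary supermaps [WC22]. In contrast with quantum channels, the axioms allow much more.

**Theorem 5.2.** *Over finite-dimensional unitaries there are infinitely many maximal theories. In particular there is no greatest theory, and the polyslots are not maximal.*

*Proof.* **Two invariants.** A process with leg $A$ and environment $X$ is an element of $L(A)\otimes L(X)$, where $L([a,a'])$ is the space of $a'\times a$ matrices. Let $E(\phi)$ be the least subspace of $L(A)$ with $\phi\in E(\phi)\otimes L(X)$. It is unchanged by injective linear maps on the environment factor. These include the comb actions $M\mapsto g(M\otimes1)f$.

When $A=[2,2]$, write $\phi=\sum_{i,j}|i\rangle\langle j|\otimes\phi_{ij}$ and put
$$t_r(\phi)=\overline{\operatorname{tr}}\big((\phi_{00}^\dagger\phi_{11})^r\big)\qquad(r\ge1),$$
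where $\overline{\operatorname{tr}}$ is the normalised trace. A comb replaces $\phi_{00}^\dagger\phi_{11}$ by a unitary conjugate of $\phi_{00}^\dagger\phi_{11}\otimes1$. So it also preserves $t_r$.

**Two families of transformations.** With $Z=\operatorname{diag}(1,-1)$, define $T_r:[2,2]\to[2,2]$ by
$$T_r(\phi)=\big(e^{\,i\operatorname{Re}t_r(\phi)\,Z}\otimes1\big)\phi.$$
This resembles nonlinear dynamics driven by a reduced state [Pol91].

For $k\ge3$, put $\omega=e^{2\pi i/k}$, $\lambda=e^{\pi i/k}$ and $D=\operatorname{diag}(1,\omega,\dots,\omega^{k-1})$. Define $S_k:[k,k]\to[k,k]$ by
$$S_k(1\otimes P+D\otimes Q)=1\otimes P+\lambda D\otimes Q,$$
and by $S_k(\phi)=\phi$ whenever $E(\phi)\not\subseteq\operatorname{span}(1,D)$.

To see that $S_k$ preserves unitarity, note that $1\otimes P+D\otimes Q=\bigoplus_j(P+\omega^jQ)$. On the unit circle, $(P+zQ)^\dagger(P+zQ)-1$ is a Laurent polynomial with exponents $-1,0,1$. It vanishes at $k\ge3$ points, hence identically. So every block $P+\lambda\omega^jQ$ is unitary.

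Each of these maps reads an invariant at its own leg, and applies to its own tensor factor an invertible linear map selected by that invariant. For $S_k$, this is the identity or a fixed invertible extension of $1\mapsto1$, $D\mapsto\lambda D$. Combs on the environment preserve the invariants and act on the other factor, so all these maps are locally applicable.

**Commutation.** Linear maps on different factors commute. Two of our transformations therefore commute whenever neither changes the invariant read by the other. None changes $E$ at another leg. No $T_s$ changes $t_r$ at another leg, since on each process it acts as a comb.

It remains to see how $S_k$ changes $t_r$. Let $\phi=1\otimes P+D\otimes Q$ have legs $[k,k],[2,2],X$. On the unit circle, $h(z)=t_r(P+zQ)$ is a Laurent polynomial with exponents between $-r$ and $r$, and
$$t_r(\phi)=\frac1k\sum_jh(\omega^j),\qquad t_r(S_k\phi)=\frac1k\sum_jh(\lambda\omega^j).$$
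If $r<k$, both sums equal the constant term of $h$. Hence $S_k$ and $T_r$ commute for $r<k$.

For $r=k$, take $W=1\otimes|0\rangle\langle0|+D\otimes|1\rangle\langle1|$. Then $t_k(W)=1$, whereas $t_k(S_kW)=\lambda^k=-1$. Consequently
$$S_kT_kW=(1\otimes e^{iZ})\,S_kW,\qquad T_kS_kW=(1\otimes e^{-iZ})\,S_kW,$$
and these differ even up to phase.

**Conclusion.** For each $n\ge3$, the set
$$\mathcal G_n=\{T_r:r<n\}\cup\{S_k:k\ge n\}$$
is commuting, and so lies in a maximal theory. If $n<n'$, no theory contains both $\mathcal G_n$ and $\mathcal G_{n'}$, because $S_n\in\mathcal G_n$ and $T_n\in\mathcal G_{n'}$. These maximal theories are therefore distinct. Each contains the polyslots, and also some $S_k$, which is not a slot. ∎

## 6 Summary

Local applicability and pairwise commutation are the only constraints that the axioms of higher-order circuits place on maps between holes. This turns the profunctorial upper bound into a classification, in which maximal theories are determined by their one-hole parts. Three behaviours occur. The profunctorial bound is attained for quantum channels, a smaller greatest theory exists for finite sets, and no greatest theory exists for unitaries.

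Several questions remain.

- Can the maximal theories over unitaries be listed, and what further principle singles out the usual unitary supermaps?
- Can the embedding of Theorem 3.3 be made full, with $\mathcal Q$ a maximal theory?
- How does the classification extend to objects other than holes, and to non-strict theories?

## Appendix A. Proof of Lemma 2.2

Write $\phi;\psi$ for $\mathsf{seq}(\phi,\psi)$ and $\phi\otimes\psi$ for $\mathsf{par}(\phi,\psi)$. The identification and its compatibility with grouping are (C).

**Reordering.** Let $g$ be a process. By (F2), cutting $\mathsf{seq}(-,g)$ into the first output of $\delta_{A,Y}$ amounts to post-composing with $g\otimes1$ before applying $\delta$. By (B) and naturality of $\beta$, cutting it into the second output of $\delta_{X,A}$ amounts to post-composing with $1\otimes g$. Since $\delta_{X,A,Y}=\delta_{A,Y}\circ\delta_{X,AY}$, cutting it into a middle output amounts to post-composing with $1\otimes g\otimes1$. The same holds for pre-composition, by (F3).

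By (B) and (C), exchanging adjacent outputs $A,B$ amounts to conjugating the merged output $AB$ by $\beta$. By the previous paragraph, this conjugates the whole morphism by $1\otimes\beta\otimes1$. Adjacent transpositions generate all permutations, which proves (1).

**Parallel composition.** By (1), we may take $\phi$ to have legs $X,A$ and $\psi$ to have legs $B,Y$. The two laws (F1), together with (C), give
$$\mathsf{par}(\delta\phi,\delta\psi)=\delta_{X,AB,Y}\circ(\phi\otimes\psi),$$
where the cuts on the left are along $A$ and $B$.

**Sequential composition.** Let $\phi$ have legs $[a,b],X$, and let $\psi$ have legs $[b,c],Y$. By (F2), cutting $\mathsf{seq}$ into their first legs is the same as cutting $\delta_{[a,c],X}\circ\mathsf{seq}(\phi,\mathsf{par}(-,1_{x'}))$ into the first leg of $\psi$.

By the parallel case, the inner $\mathsf{par}$ produces $\psi'$, which is $\psi\otimes1_{x'}$ with its legs ordered as $[b,c],[x',x'],Y$. Applying (F3) and (C) gives
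$$\mathsf{seq}(\delta\phi,\delta\psi)=\delta_{[a,c],X,Y}\circ\big((\phi\otimes1_y);\psi'\big).$$
This is the sequential composite along the chosen legs. ∎
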